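\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ab}{\bar\alpha}
\newcommand{\p}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Existence and non-uniqueness in a model for knowledge growth]{Global existence and the onset of non-uniqueness in a Boltzmann mean field model for knowledge growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study the Boltzmann mean field game of Lucas and Moll, for which Burger, Lorz and Wolfram proved existence and uniqueness on short time intervals. We show that solutions exist on every time horizon $T$, for every initial density with finite mean. Uniqueness is governed by the number $\Theta=\al(1)(e^{rT}-1)/r$, where $\al$ is the learning function and $r$ the discount rate. The solution is unique if $\Theta\le1/2$, without any smoothness assumption on $\al$. If $\Theta>1$, then for an open and dense set of learning functions there are smooth, compactly supported initial densities with at least three solutions. The constant $1$ is optimal. In particular, uniqueness fails on long horizons under the hypotheses of the local theorem, however large the discount rate is.
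\end{abstract}

\maketitle

\section{Introduction}

\noindent Many models of endogenous growth explain rising production by the spread of ideas through random meetings. In the model of Lucas and Moll \cite{LM} the frequency of these meetings is a matter of choice: agents divide their time between producing and searching for someone who knows more. An equilibrium is described by a Boltzmann type equation for the distribution of knowledge, posed forward in time, together with a backward Hamilton-Jacobi-Bellman equation. Before the model can be used for predictions, one needs to know whether the initial distribution determines an equilibrium.

\medskip
\noindent Burger, Lorz and Wolfram \cite{BLW1} proved that it does on sufficiently short time intervals. Their contraction argument needs a smooth learning function $\al$ for which $(\al')^3/\al''$ stays bounded near $0$. For $\al(s)=\al_0s^n$ this means $n\ge1/2$. Burger, Kanzler and Wolfram \cite{BKW} extended the local theorem to other kernels and utilities. Balanced growth paths were constructed in \cite{BLW2} and, for the model with diffusion, in \cite{PRV,PR}. The long time behavior of the latter model is studied in \cite{BNRR}. In mean field game theory, uniqueness on long horizons is usually derived from the monotonicity condition of Lasry and Lions \cite{LL}, and it can fail without it, cf.\ \cite{BF,BZ}. We are not aware of earlier work that decides the question for the Lucas--Moll system.

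\medskip
\noindent Here we show that the existence part of the theorem in \cite{BLW1} holds globally in time and that the uniqueness part does not. Let $\Theta=\al(1)(e^{rT}-1)/r$, read as $\al(1)T$ if $r=0$. We work with a class of concave learning functions that contains those of \cite{BLW1} and all powers with $0\le n<1$.
\begin{itemize}
\item A solution exists for every $T$ (Theorem \ref{t:ex}). Under a moment condition there is also one on the infinite horizon (Corollary \ref{c:inf}).
\item The solution is unique if $\Theta\le1/2$, whatever the initial density and the shape of $\al$. The admissible range of $\Theta$ approaches $(0,1)$ as $r/\al(1)\to\infty$ (Theorem \ref{t:un} and Remark \ref{r:sharp}).
\item If $\Theta>1$, a generic learning function admits initial densities with at least three solutions (Theorem \ref{t:non} and Corollary \ref{c:non}).
\end{itemize}
Existence is obtained from Schauder's theorem, as is customary in mean field games. For uniqueness we use the sliding method, cf.\ \cite{BN}, in the time variable. Non-uniqueness comes from a thin initial layer in which the linearized dynamics act like a product of orthogonal projections. That such products can turn a vector around is well known, cf.\ \cite{KP}.

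\medskip
\noindent Section \ref{s:model} recalls the model and fixes the assumptions. In section \ref{s:an} we treat the two equations separately and then prove existence and uniqueness for the coupled system. Section \ref{s:non} contains the construction of multiple equilibria.

\section{The Boltzmann mean field game}\label{s:model}

\noindent Let $f(z,t)$ be the density of agents with knowledge $z\in\R^+$. An agent who searches during a fraction $s\in[0,1]$ of the time produces $(1-s)z$ and meets others at rate $\al(s)$, adopting their level if it is higher. With a discount rate $r\ge0$, the density and the value function $V$ satisfy
\begin{subequations}\label{e:sys}
\begin{align}
&\p_tf=-\al(S)f\int_z^\infty f\,dy+f\int_0^z\al(S)f\,dy, && f(\cdot,0)=f_0,\label{e:bol}\\
&-\p_tV+rV=H(z,B):=\max_{s\in[0,1]}\bigl[(1-s)z+\al(s)B\bigr], && V(\cdot,T)=0,\label{e:hjb}
\end{align}
\end{subequations}
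where $B(z,t)=\int_z^\infty(V(y,t)-V(z,t))f(y,t)\,dy$ and $S(z,t)$ is the maximizer in \eqref{e:hjb}. As in \cite{BLW1}, a solution consists of a non-negative $f\in C([0,T];L^1((1+z)dz))$ and a function $V$ with $V/(1+z)\in C([0,T];L^\infty)$ which satisfy the equations integrated in time. We make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $f_0$ is a probability density on $\R^+$ with finite mean.
\item\label{A2} $\al:[0,1]\to[0,\infty)$ is continuous, non-decreasing and concave, with $\ab:=\al(1)>0$. There is no interval on which $\al$ is affine with positive slope.
\end{enumerate}
We set
\[
\ell(t)=\int_0^te^{-rt'}dt',\qquad \Theta=\ab e^{rT}\ell(T).
\]
The Wasserstein distance $d_1$ of two probability measures on $[0,\infty)$ is the $L^1$ distance of their distribution functions.

It is convenient to describe $\al$ through the optimal meeting rate. Let $h(b)=H(1,b)$ for $b\ge0$, so that $H(z,B)=zh(B/z)$.

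\begin{lem}\label{l:rate}
\begin{enumerate}[label=(\roman*)]
\item Under \ref{A2} the maximizer $S(b)$ defining $h(b)$ is unique and $h$ is $C^1$. The rate function $a:=h'=\al(S)$ is continuous and non-decreasing on $[0,\infty]$, with $a(0)=\al(0)$, $a(\infty)=\ab$ and $\int_0^\infty(\ab-a)\,db\le1$.
\item Every continuous non-decreasing $a\ge0$ with $a(\infty)=\ab$ and $\int_0^\infty(\ab-a)\,db\le1$ is the rate function of some $\al$ satisfying \ref{A2}.
\item For learning functions satisfying \ref{A2} we have $\|\al-\ti\al\|_\infty\le\|a-\ti a\|_\infty$. If $\al_n\to\al$ uniformly, then $a_n\to a$ uniformly.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $b=0$ the only maximizer is $0$. For $b>0$, $\al$ would be affine with slope $1/b$ between two maximizers. Hence the convex function $h$ is $C^1$ with $h'=\al(S)$. The remaining claims follow from $h(0)=1$ and $\ab b\le h(b)\le1+\ab b$. Since $\al$ is the infimum of its affine majorants with positive slope, we also have
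\begin{equation}\label{e:dual}
\al(s)=\inf_{b>0}\frac{h(b)-1+s}{b}.
\end{equation}
(ii) Put $h(b)=1+\int_0^ba$ and define $\al$ by \eqref{e:dual}. It is non-negative, concave, non-decreasing and upper semicontinuous, hence continuous. We have $1-s+b\al(s)\le h(b)$, with equality at $s=\int_0^b(a(b)-a(b'))\,db'\in[0,1]$. So $h=H(1,\cdot)$, and the differentiability of $h$ excludes affine pieces of positive slope.

(iii) The inequality follows from \eqref{e:dual}. If $\al_n\to\al$, the convex $C^1$ functions $h_n$ converge to $h$, so $a_n\to a$ pointwise on $[0,\infty]$. The convergence is uniform because the $a_n$ are monotone and $a$ is continuous.
\end{proof}

\noindent Thus $\al(S(z,t))=a(B(z,t)/z)$ when $B\ge0$. At $z=0$ we read the quotient as $\infty$.

\section{Analysis of the model on arbitrary time horizons}\label{s:an}

\noindent In section \ref{s:non} we shall need initial data with atoms. We therefore consider a probability measure $\mu_0\ne\delta_0$ on $[0,\infty)$ with finite mean, distribution function $F_0$ and quantile function $Z$, and label knowledge levels by $x\in(0,1)$ via $z=Z(x)$.

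\subsection{The Boltzmann equation for a given meeting rate}
In the variable $x$ the Boltzmann equation with rate $\lambda$ is
\begin{equation}\label{e:rho}
\p_t\rho=\rho\Bigl(\int_0^x\lambda\rho\,dx'-\lambda\int_x^1\rho\,dx'\Bigr),\qquad\rho(\cdot,0)=1.
\end{equation}
If $\mu_0$ has density $f_0$, then $f(z,t)=f_0(z)\rho(F_0(z),t)$ solves \eqref{e:bol} with rate $\lambda(F_0(z),t)$. The next lemma is essentially contained in \cite{BLW1}.

\begin{lem}\label{l:bol}
For measurable $\lambda$ with values in $[0,\ab]$, equation \eqref{e:rho} has a unique solution in $C([0,T];L^1(0,1))$. It has mass one, satisfies $e^{-\ab t}\le\rho\le e^{\ab t}$, and depends continuously on $\lambda\in L^1((0,1)\times(0,T))$.
\end{lem}
\begin{proof}
The right-hand side is a bounded quadratic map on $L^1$ with integral zero. Hence there is a unique local solution, and it has mass one. The equation has the form $\p_t\rho=c\rho$, so $\rho>0$ and therefore $|c|\le\ab$. This gives the bounds and global existence. For two rates we obtain $\frac{d}{dt}\|\rho-\ti\rho\|_1\le C\|\rho-\ti\rho\|_1+C\|\lambda-\ti\lambda\|_1$, and Gronwall's lemma applies.
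\end{proof}

\noindent For a solution $f$ of \eqref{e:bol} with a rate $\lambda(z,t)\in[0,\ab]$ in place of $\al(S)$ we write
\[
G(z,t)=\int_z^\infty f\,dy,\qquad I(z,t)=\int_z^\infty G\,dy,\qquad A(z,t)=\int_0^z\lambda f\,dy.
\]
Then $\p_tG=AG$. In particular $G$ is non-decreasing in $t$ and $G(z,t)\le e^{\ab t}G(z,0)$. The following comparison principle has no loss in time.

\begin{lem}\label{l:comp}
Let $f,\ti f$ be probability densities solving \eqref{e:bol} with rates $0\le\ti\lambda\le\lambda\le\ab$, where $\lambda$ is non-increasing in $z$. Suppose that $\ti G(\cdot,0)=e^{u_0}G(\cdot,0)$ with $u_0$ non-decreasing and $u_0\le c$. Then $\ti G\le e^cG$ for all times.
\end{lem}
\begin{proof}
We work on the interval where $G(\cdot,0)>0$. Let $u=\log(\ti G/G)$ and $p=\p_zu=f/G-\ti f/\ti G$. Then $\p_tp=\ti\lambda\ti f-\lambda f\le\lambda(\ti f-f)$. Put
\[
n=\int_0^zp^+dy\ge u,\qquad W=G(e^n-1)\ge0.
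\]
Where $p>0$ we have $-\p_zW=e^{n-u}\ti f-f\ge\ti f-f$, and elsewhere $-\p_zW=f(e^n-1)\ge0$. Therefore
\[
\p_tn(z,t)\le-\int_0^z\lambda\,\p_yW\,dy\le0.
\]
The last step is the second mean value theorem, which applies since $\lambda\ge0$ is non-increasing and $W\ge0=W(0,t)$. Hence $u\le n\le n(\cdot,0)=u_0\le c$.
\end{proof}

\subsection{The Hamilton-Jacobi-Bellman equation for a given distribution}
Let $(\mu_t)$ be a $d_1$-continuous curve of probability measures with finite mean. We put $G(z,t)=\mu_t((z,\infty))$ and
\[
\cB V(z,t)=\int\bigl(V(\max(y,z),t)-V(z,t)\bigr)\,\mu_t(dy).
\]
Monotonicity of $V$ was observed in \cite{BLW1}, and a stationary version of the gradient bound below appears in \cite{BLW2}.

\begin{lem}\label{l:hjb}
Let \ref{A2} hold. Equation \eqref{e:hjb} with $B=\cB V$ has a unique solution of at most linear growth. It satisfies
\begin{equation}\label{e:grad}
0\le\p_zV\le\ell(T-t),\qquad B=\int_z^\infty\p_yV\,G\,dy,
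\end{equation}
and $B(0,t)>0$ if $t<T$ and $\mu_t\ne\delta_0$. If $\al_n\to\al$ uniformly and $\sup_td_1(\mu^n_t,\mu_t)\to0$, then $B_n\to B$ uniformly.
\end{lem}
\begin{proof}
The equation is equivalent to $V(z,t)=\int_t^Te^{-(r+\ab)(t'-t)}Q(z,t')\,dt'$, where
\[
Q=\max_{s\in[0,1]}\Bigl[(1-s)z+(\ab-\al(s))V(z,t)+\al(s)\int V(\max(y,z),t)\,\mu_t(dy)\Bigr].
\]
The map $V\mapsto Q$ is globally Lipschitz for the norm $\sup_z|V|/(1+z)$. So Picard iteration from $V=0$ converges to the unique solution. If $0\le\p_zV\le\ell(T-t)$, then $0\le\p_zQ\le1+\ab\ell(T-t)$. Since $\ell'+(r+\ab)\ell=1+\ab\ell$, the next iterate obeys the same bound as $V$. This proves \eqref{e:grad}. As $Q$ is continuous and $Q(z,T)=z$, the function $V(\cdot,t)$ is strictly increasing for $t<T$. This gives the claim on $B(0,t)$.

By \eqref{e:grad}, $B$ and $V-z\ell(T-t)$ are bounded. Moreover
\[
\|B_n-B\|_\infty\le2\|V_n-V\|_\infty+Td_1(\mu_t^n,\mu_t),\qquad|H_n(z,B)-H(z,B)|\le\|\al_n-\al\|_\infty B.
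\]
The last assertion follows from Gronwall's lemma.
\end{proof}

\subsection{Existence for the fully coupled system}
Let $L=\max(e^{(\ab+1)T},\ab+1)$. We denote by $K$ the set of Lipschitz functions $P$ on $[0,1]\times[0,T]$ with
\[
P(0,t)=1,\qquad P(1,t)=0,\qquad L^{-1}\le-\p_xP\le L,\qquad|\p_tP|\le L.
\]
It is convex and compact in the uniform norm. Given $P\in K$, let $\mu_t$ be the image of $-\p_xP\,dx$ under $Z$, so that $G(z,t)=P(F_0(z),t)$. We take $B$ from Lemma \ref{l:hjb}, solve \eqref{e:rho} with $\lambda(x,t)=a\bigl(B(Z(x),t)/Z(x)\bigr)$, and define
\[
\Gamma(P)(x,t)=\int_x^1\rho(x',t)\,dx'.
\]
By Lemma \ref{l:bol}, $\Gamma$ maps $K$ to itself, also for all learning functions within distance $1$ of $\al$.

\begin{lem}\label{l:cont}
$\Gamma(P)$ is jointly continuous in $(P,\al,\mu_0)$, with respect to the uniform norms for $P$ and $\al$ and the distance $d_1$ for $\mu_0$.
\end{lem}
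\begin{proof}
Let $(P_n,\al_n,\mu_0^n)\to(P,\al,\mu_0)$. Then
\[
|G_n-G|\le L|F_0^n-F_0|+\min\{\|P_n-P\|_\infty,\,L(1-F_0)\},
\]
so $\sup_td_1(\mu_t^n,\mu_t)\to0$. By Lemmas \ref{l:hjb} and \ref{l:rate}, $B_n\to B$ and $a_n\to a$ uniformly. Also $Z_n\to Z$ almost everywhere. Hence $\lambda_n\to\lambda$ almost everywhere; on the set $\{Z=0\}$ we use that $B(0,t)>0$. Lemma \ref{l:bol} finishes the proof.
\end{proof}

\begin{thm}\label{t:ex}
Under \ref{A1} and \ref{A2}, system \eqref{e:sys} has a solution for every $T>0$ and every $r\ge0$.
\end{thm}
\begin{proof}
By Schauder's theorem $\Gamma$ has a fixed point. For this fixed point $\mu_t$ has the density $f=f_0\,\rho(F_0,t)$. Since $Z(F_0(z))=z$ for $\mu_0$-almost every $z$, the pair $(f,V)$ solves \eqref{e:sys}. The bounds $|\p_tf|\le Cf_0$ and $|\p_tV|\le C(1+z)$ give the required continuity in time.
\end{proof}

\begin{cor}\label{c:inf}
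Suppose in addition that $\int z^pf_0\,dz<\infty$ and $r>\ab/p$ for some $p\ge1$. Then \eqref{e:sys} has a solution on $[0,\infty)$, with the terminal condition replaced by $0\le V-z/r\le Ce^{\ab t/p}$.
\end{cor}
\begin{proof}
Let $(f^T,V^T)$ be solutions with horizon $T$. From $f^T\le e^{\ab t}f_0$ and H\"older's inequality, the mean of $f^T$ is at most $Ce^{\ab t/p}$. Then \eqref{e:grad} and $z\le H(z,B)\le z+\ab B$ yield $0\le V^T-z\ell(T-t)\le Ce^{\ab t/p}$ uniformly in $T$. By the Arzel\`a--Ascoli theorem, $V^T$ and $G^T$ converge locally uniformly along a sequence $T\to\infty$. The bound $f^T\le e^{\ab t}f_0$ then gives pointwise convergence of $B^T$ and of the rates. By Lemma \ref{l:bol} we can pass to the limit in both equations.
\end{proof}

\subsection{Uniqueness for the fully coupled system}
The rate function is merely continuous, so a Lipschitz estimate for $\Gamma$ is not available. We compare one solution with time shifts of another instead.

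\begin{thm}\label{t:un}
Let \ref{A1} and \ref{A2} hold. The solution of \eqref{e:sys} is unique if
\begin{equation}\label{e:U}
\Theta\le\frac{\ab+re^{-\ab T}}{2\ab+r}.
\end{equation}
In particular it is unique if $\Theta\le1/2$.
\end{thm}
\begin{proof}
Since $\ab e^{rT}=\ab+r\Theta$, condition \eqref{e:U} is equivalent to
\begin{equation}\label{e:U2}
2\ab\ell(T)\le\frac{\ab+re^{-(r+\ab)T}}{r+\ab}.
\end{equation}
The left side equals $2\Theta e^{-rT}$, and the right side is at least $e^{-rT}$ by convexity. So $\Theta\le1/2$ is sufficient. The condition also implies $\ab T\le\Theta\le1$ and $\ab\ell(T)\le1/2$.

Let $(f_1,V_1)$ and $(f_2,V_2)$ be solutions, and let $I_0$ be the common value of $I_i(\cdot,0)$. Lemma \ref{l:hjb} applies to both, so the rates $\lambda_i=a(B_i/z)$ are non-increasing in $z$. Moreover $\p_t\p_zV_i$ is bounded by \eqref{e:hjb}. Thus \eqref{e:grad} gives
\begin{equation}\label{e:lip}
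|\p_tB_i(z,t)|\le CI_0(z).
\end{equation}
We only consider $z$ with $I_0(z)>0$, since $B_i$ vanishes otherwise. Let $\sigma\in[0,T]$ be the smallest number such that
\begin{equation}\label{e:slide}
B_i(z,t+\sigma)\le B_j(z,t)\quad\text{for all }z,\ 0\le t\le T-\sigma,\ (i,j)\in\{(1,2),(2,1)\}.
\end{equation}
It exists because \eqref{e:slide} is a closed condition which holds for $\sigma=T$. If $\sigma=0$, then $B_1=B_2$ and the solutions coincide. We assume $\sigma>0$ and put $\hat\sigma=(e^{\ab\sigma}-1)/\ab>\sigma$.

\smallskip\noindent\emph{Step 1: the distributions.}
Fix $(i,j)$. We drop the index $j$, and use a tilde for solution $i$ evaluated at time $\min(t+\sigma,T)$. Let $\chi$ be the indicator function of $(T-\sigma,T]$. Then $\ti f$ solves the Boltzmann equation on $[0,T]$ with a rate $\ti\lambda$ that equals $\lambda_i(\cdot,t+\sigma)$ where $\chi=0$ and vanishes where $\chi=1$. By \eqref{e:slide} we have $\ti\lambda\le\lambda$. Lemma \ref{l:comp} with $u_0=\int_0^\sigma A_i\,dt$ gives $\ti G\le e^{\ab\sigma}G$.

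Exchanging $i$ and $j$ we get $G_j(z,t)\le e^{\ab\sigma}G_i(z,t-\sigma)$ for $t\ge\sigma$, while $G_j(z,t)\le e^{\ab\sigma}G_i(z,0)$ for $t\le\sigma$. As $G_i$ is non-decreasing in time, $G\le e^{\ab\sigma}\ti G$. Consequently the functions $b_\pm=\int_z^\infty\p_yV\,(\ti G-G)^\pm dy$, which are non-negative and non-increasing in $z$, satisfy
\begin{equation}\label{e:bpm}
b_+\le\ab\sigma\ell(T)\ti I,\qquad b_-\le\beta(t)\ti I,\qquad\text{where }\beta(t):=\ab\hat\sigma\ell(T-t).
\end{equation}

\smallskip\noindent\emph{Step 2: the value functions.}
Let $\Delta=B-\ti B\ge0$ and $\varphi=V-\ti V$. Then
\[
-\p_t\varphi+r\varphi=z\chi+N,\qquad N:=H(z,B)-H(z,\ti B),
\]
and $\ti\lambda\Delta\le N\le\ab\Delta$ by convexity of $H$ in $B$. Consider
\[
\xi=\int_z^\infty\p_y\varphi\,\ti G\,dy=\Delta+b_+-b_-.
\]
We differentiate in time, use $\p_t\ti G=\ti A\ti G$, and integrate by parts to find
\[
-\p_t\xi+(r+\ti A)\xi=\chi\ti I+\int_z^\infty(N-\ti\lambda\xi)\ti f\,dy-N\ti G.
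\]
At $y\ge z$ we have $N-\ti\lambda\xi\ge\ti\lambda(\Delta-\xi)\ge-\ab\, b_+(z,t)$. Hence the right-hand side is at least
\[
\chi\ti I-\ab\ti G(\Delta+b_+)=\chi\ti I-\ab\ti G(\xi+b_-).
\]
For fixed $z$ the quotient $\omega=\xi/\ti I$ therefore satisfies
\[
-\omega'+(r+k)\omega\ge\chi-\ab\beta,\qquad\omega(T)=0,\qquad k:=\ti A+\ab\ti G-\p_t\ti I/\ti I.
\]
Here $\p_t\ti I/\ti I$ is an average of $\ti A(y,t)$ over $y\ge z$. It lies between $\ti A$ and $\ti A+\ab\ti G$, so $0\le k\le\ab$.

\smallskip\noindent\emph{Step 3: a subsolution.}
Let $\underline\omega$ solve $-\underline\omega'+(r+\ab)\underline\omega=\chi-\ab\beta$ with $\underline\omega(T)=0$. Since $\ab\beta\le(e-1)/2<1$, we have $\underline\omega\ge0$ on $[T-\sigma,T]$. The sum $\underline\omega+\beta$ solves the same equation with right-hand side $\chi+\ab\hat\sigma$. For $t\le T-\sigma$ and $\kappa=e^{-(r+\ab)(T-t)}$ this gives
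\[
\underline\omega+\beta=\kappa\,\frac{e^{(r+\ab)\sigma}-1}{r+\ab}+\ab\hat\sigma\,\frac{1-\kappa}{r+\ab}\ge\hat\sigma\,\frac{\ab+r\kappa}{r+\ab}\ge2\ab\hat\sigma\ell(T),
\]
by \eqref{e:U2}. Thus $\underline\omega\ge\ab\hat\sigma\ell(T)$ on $[0,T-\sigma]$. In particular $\underline\omega\ge0$ throughout, so it is a subsolution of the inequality in Step 2, and $\omega\ge\underline\omega$. With \eqref{e:bpm} we arrive at
\[
\Delta\ge\xi-b_+\ge\ab(\hat\sigma-\sigma)\ell(T)\,I_0(z)\qquad\text{for }t\le T-\sigma.
\]
This holds for both pairs $(i,j)$. By \eqref{e:lip}, property \eqref{e:slide} then persists for slightly smaller $\sigma$, which is a contradiction.
\end{proof}

\begin{rem}\label{r:sharp}
If $r>0$ and $\Theta\le1$, then $\ab T\le(\ab/r)\log(1+r/\ab)$. So the right side of \eqref{e:U} tends to $1$ as $r/\ab\to\infty$. For each $c<1$, uniqueness therefore holds whenever $\Theta\le c$ and $r/\ab$ is large enough. It follows that the constant $1$ in the next section cannot be lowered.
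\end{rem}

\section{Multiple equilibria}\label{s:non}

\noindent Throughout this section $\ab$, $r\ge0$ and $T$ are fixed with $\Theta>1$. We first construct three equilibria of an economy with six knowledge levels, and then show that they survive perturbations of the data. The construction works for any numbers
\begin{equation}\label{e:par}
0<\delta<\min\Bigl\{\frac{\ab}{2\Theta},\frac1{25T}\Bigr\},\qquad0<b_0\le\frac1{4\delta}.
\end{equation}

\subsection{Special case: six knowledge levels}
Let $z_0=0$ and $z_i=z_*+i$ for $1\le i\le5$, where $z_*=8T/b_0$. We denote the mass at $z_i$ by $m_i$ and put
\[
g=1-m_0,\qquad G_i=\sum_{j>i}m_j,\qquad D_i=V(z_{i+1},\cdot)-V(z_i,\cdot),\qquad B_i=\sum_{j=i}^4G_jD_j
\]
for $1\le i\le4$, and $B_5=0$. Agents at $z_0$ search at rate $\ab$, so $g'=\ab g(1-g)$. We regard $g$ as given, with $g(0)=\gamma\in(0,1)$. The remaining equations are
\begin{equation}\label{e:fin}
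\begin{aligned}
G_i'&=G_i\Bigl[\ab(1-g)+\sum_{j=1}^im_j\,a(B_j/z_j)\Bigr],\\
D_i'&=rD_i+z_ih(B_i/z_i)-z_{i+1}h(B_{i+1}/z_{i+1}),\qquad D_i(T)=0,
\end{aligned}
\end{equation}
for $1\le i\le4$, where $h(b)=1+\int_0^ba$.

For now $a$ is any non-decreasing $C^1$ function from $[0,b_0]$ to $[0,2\delta]$. We solve \eqref{e:fin} backward from a point $G(T)$ of the simplex $\Sigma_T$, where $\Sigma_t=\{g(t)>G_1>\dots>G_4>0\}$. Since $1/2\le h-ba\le1$, we have $-1\le D_i'\le(r+2\delta)D_i-1/2$. Hence
\begin{equation}\label{e:D}
c(T-t)\le D_i\le T-t,\qquad0\le B_i/z_i\le b_0/2,
\end{equation}
with $c>0$ independent of $a$. Also $|m_i'|\le\ab m_i$. So the solution exists on $[0,T]$ and defines a $C^1$ shooting map
\[
\Xi:\Sigma_T\to\Sigma_0,\qquad G(T)\mapsto G(0).
\]

\begin{lem}\label{l:deg}
If $\det D\Xi<0$ at some point, then $\Xi$ has a regular value with at least three preimages.
\end{lem}
\begin{proof}
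In the coordinates $(\log(m_i/m_5))_{1\le i\le4}$ on both simplices, $\Xi$ is a bounded perturbation of the identity of $\R^4$. It is therefore proper and has degree one. The image of $\{\det D\Xi<0\}$ is open and non-empty, so it contains a regular value by Sard's theorem. The signs of the Jacobians at its preimages add up to one, and one of them is negative.
\end{proof}

\noindent We denote by $(\hat G,\hat D)$ the first variation of a solution with respect to $G(T)$ and set $u_i=\hat G_i/G_i$. The variation of $B=(B_1,\dots,B_4)$ splits as
\[
\hat B=p+\xi,\qquad p_i=\sum_{j\ge i}D_j\hat G_j,\qquad\xi_i=\sum_{j\ge i}G_j\hat D_j.
\]
Where $D\Xi$ is invertible, the relation $\xi(0)=-Rp(0)$ defines a $4\times4$ matrix $R$.

\subsection{A reference solution}
The assumption $\Theta>1$ is used to find a solution for which all the $B_i$ are stationary at $t=0$.

\begin{lem}\label{l:ref}
There is $\gamma\in(0,1)$ such that, for all small $\theta>0$, system \eqref{e:fin} with $a(b)=\delta+\theta b$ has a solution with positive masses and the following properties.
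\begin{enumerate}[label=(\roman*)]
\item $B_i'(0)=0$, $B_i''(0)<0$, and $B_i'<0$ on $(0,T]$ for $1\le i\le4$.
\item At this solution $\det D\Xi>0$, and $G(T)\mapsto B'(0)$ has an invertible derivative.
\item As $\theta\to0$ we have $R\to\nu\,\Id$ and $B_i(0)\to(5-i)q_0$, where $0<\nu<1/25$ and $q_0>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The system is now polynomial, so we may also consider it outside the simplex. With $q_i=G_iD_i$ and $E_i=B_i^2/(2z_i)-B_{i+1}^2/(2z_{i+1})$ it gives
\begin{align}
D_i'&=(r+\delta G_i)D_i-1+\theta E_i,\notag\\
\frac{q_i'}{q_i}&=r+\ab(1-g)+\delta g-\frac1{D_i}+\theta\Bigl(\frac{E_i}{D_i}+\sum_{j=1}^i\frac{m_jB_j}{z_j}\Bigr).\label{e:q}
\end{align}

\noindent\emph{Step 1: $\theta=0$.} The system consists of four copies of
\[
G'=G[\ab(1-g)+\delta(g-G)],\qquad w'=(r+\delta G)w-1,\qquad w(T)=0.
\]
We take $(G_i,D_i)=(G,w)$ with $G(0)=\gamma/2$ and put $q=Gw$. Then $0<G<g$, $G'>0$, and
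\[
w(0)=\int_0^T\kappa\,dt\le\ell(T),\qquad\kappa(t):=\exp\Bigl(-\int_0^t(r+\delta G)\,dt'\Bigr).
\]
Note that $1/\ell(T)-r=\ab/\Theta$. By \eqref{e:q}, $q'(0)/q(0)$ tends to $\ab-\ab/\Theta>0$ as $\gamma\to0$, and its limit as $\gamma\to1$ is at most $\delta-\ab/\Theta<0$. We fix $\gamma$ with $q'(0)=0$ and set $q_0=q(0)$. Now $q'=cq-G$ with the decreasing function $c=r+\ab-(\ab-\delta)g$. Hence $q''<cq'$, which gives $q''(0)<0$ and $q'<0$ on $(0,T]$. Since $B_i=(5-i)q$, property (i) holds.

The variations satisfy $u_i'=-\delta Gu_i$ and $\hat D_i'=(r+\delta G)\hat D_i+\delta qu_i$. Thus $\det D\Xi>0$ and
\[
\hat D_i(0)=-\nu w(0)u_i(0),\qquad\nu=\frac{\delta}{w(0)}\int_0^Tq\,\kappa\,e^{-\delta\int_0^tG}\,dt\in(0,\delta T].
\]
So $R=\nu\,\Id$ with $\nu<1/25$. By \eqref{e:q}, the variation of $q_i'(0)/q_i(0)$ is $-\nu u_i(0)/w(0)$. This proves (ii).

\smallskip\noindent\emph{Step 2: $\theta>0$.} The implicit function theorem gives a smooth family of solutions with $B'(0)=0$, and (i)--(iii) hold by continuity. The masses $m_0,m_1,m_5$ remain positive. The masses $m_{i+1}=G_i-G_{i+1}$, $1\le i\le3$, vanish at $\theta=0$, and we have to show that they become positive.

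Let $U$ and $W$ be the derivatives of $\log(G_i/G_{i+1})$ and $D_i-D_{i+1}$ with respect to $\theta$ at $\theta=0$. At this point $E_i-E_{i+1}=kq^2$, where $k>0$ is a second difference of the strictly convex function $x\mapsto(5-x)^2/(2(z_*+x))$. We obtain
\[
U'=-\delta GU,\qquad W'=(r+\delta G)W+\delta qU+kq^2,\qquad W(T)=0,
\]
and so $W(0)=-\nu w(0)U(0)-k\int_0^T\kappa q^2dt$. On the other hand, \eqref{e:q} vanishes at $t=0$ for all $\theta$. Subtracting this identity for $i$ and $i+1$ and differentiating in $\theta$ gives $W(0)=-kq_0^2w(0)$. Therefore
\[
\nu w(0)U(0)=k\int_0^T\kappa\,(q_0^2-q^2)\,dt>0,
\]
and $m_{i+1}>0$ for small $\theta>0$.
\end{proof}

\subsection{Reversing the orientation in an initial layer}
The mechanism behind non-uniqueness is the following property of the matrix $M=(5-\max(i,j))_{1\le i,j\le4}$.

\begin{lem}\label{l:mat}
Let $0<\nu<1/25$ and $q_0>0$. There is a smooth diagonal matrix $\Lambda(\tau)\ge0$ with compact support in $(0,1)$ such that the time-one map $\Psi$ of $Y'=-q_0M\Lambda(\tau)Y$ satisfies $\det((1-\nu)\Psi+\nu\,\Id)<0$.
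\end{lem}
\begin{proof}
The matrix $M^{-1}$ is positive definite and tridiagonal, with diagonal $(1,2,2,2)$ and off-diagonal entries $-1$. We use the scalar product $x\cdot M^{-1}y$. For $J\subset\{1,2,3,4\}$ let $\Lambda_J$ be diagonal with entries $0$ on $J$ and $1$ elsewhere. Then $M\Lambda_J$ is self-adjoint and non-negative, with kernel $\operatorname{span}\{e_j:j\in J\}$. So $e^{-cM\Lambda_J}$ converges as $c\to\infty$ to the orthogonal projection $\Pi_J$ onto this kernel. Using five consecutive pulses, we can thus make $\Psi$ arbitrarily close to
\[
\Pi=\Pi_{\{1\}}\Pi_{\{2\}}\Pi_{\{3\}}\Pi_{\{4\}}\Pi_{\{2,3\}}.
\]
The five projections act successively on $e_1$ as
\[
e_1\mapsto-\tfrac23e_2-\tfrac13e_3\mapsto\tfrac16e_4\mapsto-\tfrac1{12}e_3\mapsto\tfrac1{24}e_2\mapsto-\tfrac1{24}e_1.
\]
Since $\Pi$ has rank one, $\det((1-\nu)\Pi+\nu\,\Id)=\nu^3\bigl(\nu-\frac{1-\nu}{24}\bigr)<0$.
\end{proof}

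\noindent Next we realize $\Psi$ by adding four small but steep steps to the rate function.

\begin{prop}\label{p:neg}
There is a non-decreasing $C^1$ function $a:[0,b_0]\to[0,2\delta]$, with $a(0)=0$ and $a\ge\delta$ on $[b_0/2,b_0]$, for which $\det D\Xi<0$ at some point.
\end{prop}
\begin{proof}
We take $\gamma$ and the reference solution from Lemma \ref{l:ref}, and $\Lambda$ from Lemma \ref{l:mat}. Put $\mathbf B=(B_{\max(i,j)}(0))_{i,j}$, and let $\Psi$ now be the time-one map of
\begin{equation}\label{e:Y}
Y'=-\mathbf B\Lambda(\tau)Y.
\end{equation}
By Lemma \ref{l:ref}(iii) we can fix $\theta>0$ so small that $\theta b_0<\delta/2$ and
\begin{equation}\label{e:det}
\det\bigl(\Psi(\Id-R)+R\bigr)<0.
\end{equation}
For this reference solution we write $m_j^0=m_j(0)$ and $\beta_j^0=B_j(0)/z_j$. Then $\beta_1^0>\dots>\beta_4^0>0$.

\smallskip\noindent\emph{Step 1: the shape of the steps.}
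Let $Y$ solve \eqref{e:Y} with $Y(1)=(1,1,1,1)$. The entries of $\mathbf B\Lambda$ are non-negative, so $Y_i\ge1$ on $[0,1]$. Set $v=Y(0)$ and $X(\tau)=\int_0^\tau Y$. We define $\psi_i$ by $\psi_i(X_i(\tau))=\int_0^\tau\Lambda_{ii}Y_i$ and extend it by constants. Each $\psi_i$ is smooth, bounded and non-decreasing, and vanishes on $(-\infty,0]$. With $\psi(X)=(\psi_i(X_i))_i$ we have
\begin{equation}\label{e:X}
X'=v-\mathbf B\psi(X),\qquad X(0)=0,\qquad\psi_i'(X_i)=\Lambda_{ii}.
\end{equation}
For small $\e>0$ and $\beta$ near $\beta^0$ let
\[
a_\e(b)=\delta+\theta b+\sum_{j=1}^4\frac{\e}{m_j^0}\,\psi_j\Bigl(\frac{z_j(b-\beta_j)}{\e^3}\Bigr).
\]

\noindent\emph{Step 2: the solution on $[\e^2,T]$.}
Consider the auxiliary system obtained from \eqref{e:fin} by keeping, in $a_\e(B_i/z_i)$ and $h_\e(B_i/z_i)$, only the steps with $j>i$. Its right-hand side differs by $O(\e)$ from that of the reference system. Hence the continuous map
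\[
(G(T),\beta)\mapsto\bigl(B'(\e^2)+\e v,\ (\beta_i-B_i(\e^2)/z_i)_i\bigr)
\]
converges as $\e\to0$, uniformly near the reference values, to the map $(B'(0),(\beta_i-B_i(0)/z_i)_i)$ of the reference system. By Lemma \ref{l:ref}(ii) the limit has a nondegenerate zero. Brouwer's degree therefore provides parameters $(G(T),\beta)$, converging to the reference values, with
\begin{equation}\label{e:match}
B_i(\e^2)=z_i\beta_i,\qquad B'(\e^2)=-\e v.
\end{equation}
The corresponding solutions converge in $C^1$ to the reference solution.

Choose a small $t_1>0$, independent of $\e$. On $[\e^2,t_1]$ the ratio $B_i/z_i$ stays close to $\beta_i^0$, where the retained steps are constant. So the convergence there is in $C^2$, and $B_i''<0$ by Lemma \ref{l:ref}(i). On $[t_1,T]$ we have $B_i'\le-c<0$. Together with \eqref{e:match} this shows that $B_i/z_i\le\beta_i$ on $[\e^2,T]$. The omitted steps vanish in this range, so we have a solution of \eqref{e:fin} with $a=a_\e$.

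The steps are crossed only during $[t_1,T]$, with speed bounded from below. Their derivatives thus contribute $O(\e)$ in $L^1(\e^2,T)$ to the coefficients of the linearized system. By Gronwall's lemma the variations converge to those of the reference solution. In particular $\hat G(T)\mapsto\hat G(\e^2)$ has positive determinant, and
\begin{equation}\label{e:outer}
\xi(\e^2)=-(R+o(1))\,p(\e^2).
\end{equation}

\noindent\emph{Step 3: the layer $[0,\e^2]$.}
We continue the solution backward with $a=a_\e$ and write $t=\e^2(1-\tau)$. In the layer $g$, $G$ and $D$ vary by $O(\e^2)$. From \eqref{e:fin} we obtain
\[
B_i'=\sum_{j=1}^4B_{\max(i,j)}\,m_j\,a_\e(B_j/z_j)+\ab(1-g)B_i+\sum_{j\ge i}G_jD_j'.
\]
The last two terms are Lipschitz functions of $(g,G,D)$, uniformly in $\e$. At level $j$ only the $j$-th step varies. By \eqref{e:match}, the functions $X_i^\e=(B_i-z_i\beta_i)/\e^3$ therefore satisfy
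\[
\frac{dX^\e}{d\tau}=-\frac{B'}{\e}=v-\mathbf B\psi(X^\e)+o(1),\qquad X^\e|_{\tau=0}=0.
\]
Comparing with \eqref{e:X}, we get $X^\e\to X$ and $\e^2m_ja_\e'(B_j/z_j)/z_j\to\Lambda_{jj}(\tau)$ uniformly on $[0,1]$.

The linearized equations have the form
\[
u_i'=\sum_{j=1}^i\frac{m_j}{z_j}\,a_\e'(B_j/z_j)\hat B_j+O(|u|),\qquad\hat D'=O(|u|+|\hat D|).
\]
Recall that $p_i=\sum_{j\ge i}q_ju_j$ and $\sum_{k\ge\max(i,j)}q_k=B_{\max(i,j)}$. In the variables $(p,\xi)$ and $\tau$, the coefficients thus converge uniformly to those of
\[
\frac{dp}{d\tau}=-\mathbf B\Lambda(p+\xi),\qquad\frac{d\xi}{d\tau}=0.
\]
In the limit $p+\xi$ solves \eqref{e:Y}. Returning to the time $t$ and using \eqref{e:outer}, we find
\[
p(0)=\bigl(\Psi(\Id-R)+R+o(1)\bigr)\,p(\e^2).
\]
The maps $\hat G\mapsto p$ are triangular with positive diagonal. So \eqref{e:det} gives $\det D\Xi<0$ for small $\e$. We fix such an $\e$ with $a_\e\le2\delta$ on $[0,b_0]$.

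\smallskip\noindent\emph{Step 4: the condition $a(0)=0$.}
Let $\zeta$ be smooth and non-decreasing, with $\zeta(0)=0$ and $\zeta=1$ on $[1,\infty)$. We put $a(b)=\zeta(b/\varrho)a_\e(b)$ and keep $G(T)$ fixed. This changes $h$ by $O(\varrho)$. By \eqref{e:D} the cutoff acts on the rates only in a terminal interval of length $O(\varrho)$. In this interval $a'=O(1/\varrho)$, while $\hat D$ and $\hat B$ are $O(\varrho)\sup|\hat G|$, because $D=O(\varrho)$ and $\hat D(T)=0$. Hence the solution and its variations change by $O(\varrho)$ across the interval. On the rest of $[0,T]$ the solution and the coefficients of the linearization converge uniformly as $\varrho\to0$. So $\det D\Xi<0$ for small $\varrho<b_0/2$.
\end{proof}

\subsection{Non-uniqueness for the general model}
To pass from atoms to densities we use the fixed point index for compact maps of absolute neighborhood retracts. These spaces include convex sets and open sets in Banach spaces. We need three standard properties, see \cite{GD}.
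\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} A non-zero index on a relatively open set implies a fixed point in that set. The index is invariant under compact homotopies without fixed points on the boundary.
\item\label{I2} If $\mathcal E$ and $\mathcal J$ are continuous and one of them is compact, then corresponding isolated fixed points of $\mathcal E\circ\mathcal J$ and $\mathcal J\circ\mathcal E$ have the same index.
\item\label{I3} For a compact $C^1$ map on an open subset of a Banach space, a fixed point at which $1$ is not an eigenvalue of the derivative is isolated and has index $\pm1$.
\end{enumerate}

\begin{thm}\label{t:non}
Let $\al$ satisfy \ref{A2} with $\al(0)=0$, and let $\Theta>1$ and $\eta>0$. Then there are a learning function $\al_*$ satisfying \ref{A2} with
\[
\al_*(0)=0,\qquad\al_*(1)=\al(1),\qquad\|\al_*-\al\|_\infty<\eta,
\]
a probability measure $\mu_*$ consisting of six atoms, and $\eta'>0$ with the following property. For all $f_0$ and $\ti\al$ satisfying \ref{A1}, \ref{A2} and
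\[
\|\ti\al-\al_*\|_\infty+d_1(f_0\,dz,\mu_*)<\eta',
\]
system \eqref{e:sys} with learning function $\ti\al$ has at least three solutions with distinct densities.
\end{thm}
\begin{proof}
Let $a_\al$ be the rate function of $\al$. We choose $\delta<\eta/2$ and $b_0$ as in \eqref{e:par}, with $a_\al(b_0)\le\delta/2$. Take $a$ from Proposition \ref{p:neg} and extend it by $\max(a(b_0),a_\al(b))$ for $b>b_0$. Since $\int_0^{b_0}a\ge\delta b_0/2\ge\int_0^{b_0}a_\al$, we have $\int_0^\infty(\ab-a)\le1$. Also $\|a-a_\al\|_\infty\le2\delta$. By Lemma \ref{l:rate}, $a$ is the rate function of a learning function $\al_*$ with the displayed properties. Let $G(0)$ be the regular value from Lemma \ref{l:deg}, and let $\mu_*=\sum_{i=0}^5m_i(0)\delta_{z_i}$.

Consider the map $\Gamma_*:K\to K$ belonging to $(\al_*,\mu_*)$. Put $x_i=1-G_i(0)$ and $\mathcal JP=(P(x_i,\cdot))_{1\le i\le4}$. Then $\mathcal J$ maps $K$ into the open set
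\[
\Omega=\{y\in C([0,T];\R^4):0<y_i<1\}.
\]
In the definition of $\Gamma_*(P)$ the rates at $z_0$ and $z_5$ are $\ab$ and $0$. The other four rates are obtained by solving the equations for $D$ in \eqref{e:fin} with $G=\mathcal JP$. This can be done for every $G\in\Omega$, and \eqref{e:D} remains valid. Hence $\Gamma_*=\mathcal E\circ\mathcal J$ with a continuous map $\mathcal E:\Omega\to K$.

The map $\mathcal J\circ\mathcal E$ solves the equations for $D$ backward, and then the equations for $G$ forward from $G(0)$ with the resulting rates. It is compact and $C^1$, and the three preimages of $G(0)$ under $\Xi$ give three fixed points. At such a point, an eigenvector of the derivative with eigenvalue $1$ would be a non-zero solution of the linearization of \eqref{e:fin} with $\hat G(0)=0$ and $\hat D(T)=0$. This is impossible because $D\Xi$ is invertible there. By \ref{I3} and \ref{I2}, $\Gamma_*$ has three isolated fixed points of index $\pm1$.

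We choose disjoint isolating neighborhoods of these points in $K$. By compactness, $\|\Gamma_*(P)-P\|_\infty$ is bounded away from zero on their boundaries. By Lemma \ref{l:cont}, the map $\Gamma$ for $(\ti\al,f_0)$ is uniformly close to $\Gamma_*$ if $\eta'$ is small. Applying \ref{I1} to the linear homotopy, we find a fixed point of $\Gamma$ in each neighborhood. As in Theorem \ref{t:ex}, these give solutions of \eqref{e:sys}. Their tail functions $P(F_0(z),t)$ are distinct because $F_0$ is continuous.
\end{proof}

\begin{cor}\label{c:non}
Let $\Theta>1$, and consider the learning functions satisfying \ref{A2} with $\al(0)=0$ and $\al(1)=\ab$, in the uniform topology. For every $\al$ in an open and dense subset there is a probability density $f_0\in C_c^\infty(0,\infty)$ for which \eqref{e:sys} has at least three solutions. This subset contains a dense set of functions that meet the hypotheses of the local theorem in \cite{BLW1}: they are smooth on $(0,1]$, with $\al'>0$, $\al''<0$, $\al'(0)=\infty$, and $(\al')^3/\al''$ has a finite limit at $0$.
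\end{cor}
\begin{proof}
Take the union of the balls of radius $\eta'/2$ around the functions $\al_*$, and approximate $\mu_*$ by smooth densities. The Bernstein polynomials $\pi_n$ of $\al_*$ are concave and non-decreasing, have the same end values, and converge uniformly to $\al_*$. The functions $(1-\frac1n)\pi_n(s)+\frac1n\ab\sqrt s$ also converge to $\al_*$ and have the listed properties.
\end{proof}

\section{Conclusion}

\noindent The Lucas--Moll system has an equilibrium on every time horizon. It is unique up to an explicit time that depends only on $\al(1)$ and $r$. Beyond the time $r^{-1}\log(1+r/\al(1))$, at which $\Theta=1$, a generic learning function admits open sets of initial data with several equilibria. Thus neither smoothness of the data nor a lower bound on $r$ in terms of $\al(1)$ can give uniqueness on all horizons.

\medskip
\noindent Two questions are not settled here. For fixed $r/\al(1)$ there is a gap, of at most a factor $2$ in $\Theta$, between Theorems \ref{t:un} and \ref{t:non}; it closes as $r/\al(1)\to\infty$. Moreover, Corollary \ref{c:non} shows that arbitrarily small perturbations of $\al_0s^n$, $0<n<1$, have multiple equilibria when $\Theta>1$, but it does not decide whether the exact powers do.

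\end{document}
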